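\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{Definable amenability and generic compact domination beyond $NIP$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\one}{\mathbf 1}

\begin{document}
\maketitle

\begin{abstract}
We study groups $G$ with finitely satisfiable generics ($fsg$) without assuming $NIP$. In any countable theory, almost all translates of generic sets are independent over $G/G^{00}$. We deduce that every $fsg$ group in an $n$-dependent theory is definably amenable and satisfies generic compact domination. We also deduce generic compact domination, in any theory, for groups with an invariant generically stable measure. A separate argument proves Petrykowski's conjecture for supersimple theories, answering a question of Chernikov. Whether $fsg$ implies definable amenability in every theory remains open.
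\end{abstract}

\section{Introduction and preliminaries}

We first describe the problem and its history, then summarize the results, and finally fix notation and recall the facts that will be used.

Groups with finitely satisfiable generics were introduced in \cite{HPP}. They include stable groups and definably compact groups in $o$-minimal expansions of real closed fields. Without any assumption on the theory, such a group $G$ has a bounded space of generic types, lying over a compact group $G/G^{00}$. Under $NIP$ much more is true. The group is definably amenable \cite{HPP}, and its invariant measure is unique and generically stable \cite{HP,HPS}. Moreover it satisfies {\em generic compact domination}: a definable set splits the generic types of only a Haar null set of cosets of $G^{00}$. This last statement is Proposition 5.8 of \cite{HPS}. The proof there had a gap, and a complete proof was given by Simon \cite{Simon}.

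Hrushovski, Pillay and Simon suggested developing generic stability of measures in arbitrary theories. Conant, Gannon and Hanson \cite{CGH} have now shown that the frequency interpretation measures ($fim$) of \cite{HPS} are the right general notion. Less is known about groups. Chernikov, Gannon and Krupi\'nski asked whether every $fsg$ group is definably amenable (\cite[Problem 3.31]{CGK}, repeated as \cite[Problem 5.4]{Chernikov}). This is a special case of Petrykowski's conjecture that a group having a global type with bounded orbit is definably amenable. That conjecture holds under $NIP$ \cite{CS}, in small theories \cite{CHK}, and when the number of weakly generic types is absolutely bounded by $2^{\aleph_0}$ \cite{Newelski}. Chernikov \cite{Chernikov} recently refuted it in a simple theory, by a group which does not have $fsg$.

The difficulty outside $NIP$ is one of measurability. To build an invariant measure one takes a generic type $p$, and gives a definable set $X$ the Haar measure of $\{k\in G/G^{00}: X\in kp\}$. Under $NIP$ this set is Borel, because $p$ is Borel definable. In general we have no such information. We will therefore work in the opposite order, proving domination first and obtaining the measure from it.

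In section 2 we prove an independence theorem which needs neither a tameness hypothesis nor an invariant measure (Theorem \ref{indep}). It says that almost all translates of definable sets meet, in the generic types, wherever their images in $G/G^{00}$ permit. One consequence is an exact formula. The measure of the set of cosets split by $X$ equals the exponential growth rate of the number of generic Boolean combinations of random translates of $X$ (Theorem \ref{entropy}).

In section 3 we prove that {\em in an $n$-dependent theory every $fsg$ group satisfies generic compact domination and is definably amenable} (Theorem \ref{main}). Here $n$ is arbitrary, and $n=1$ is the $NIP$ case.

In section 4 we prove that {\em in any theory, a group with an invariant $fim$ measure satisfies generic compact domination} (Theorem \ref{fim}). Under $NIP$ these groups are exactly the $fsg$ groups, so this is a form of Simon's theorem for $fsg$ groups with no hypothesis on the theory.

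In section 5, which is independent of the others, we prove {\em Petrykowski's conjecture for supersimple theories} (Corollary \ref{petry}). Problem 5.2 of \cite{Chernikov} asks for a counterexample of finite $\SU$-rank, so there is none. In particular $fsg$ groups in supersimple theories are definably amenable.

We do not settle the question of Chernikov, Gannon and Krupi\'nski for arbitrary theories. Remark \ref{left} records what a counterexample would have to satisfy.

The closest earlier argument is in section 2 of \cite{Simon}. Simon shows that two disjoint open subsets of a second countable locally compact group, whose closures meet in positive measure, give rise to the independence property. A related theorem in topological dynamics is proved in \cite{FGJO}. To obtain the open sets Simon uses Borel definability and the Vapnik--Chervonenkis theorem, neither of which is available here. The idea of deducing Riemann measurability from good behaviour of a family of translates goes back to Talagrand \cite{Tal1,Tal2}. Our use of Fubini's theorem together with continuity of convolutions follows that line of thought.

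\vspace{2mm}
\noindent
Throughout, $T$ is a complete theory in a language $L$, and we work in a $\kappa$-saturated, strongly $\kappa$-homogeneous model ${\bar M}={\bar M}^{eq}$. We take $\kappa>|T|$ to be a strong limit cardinal, and ``small'' and ``bounded'' mean of size less than $\kappa$. Definable sets may have parameters. $G$ is a group definable over $\emptyset$, and $X^{c}$ denotes $G\setminus X$.

A definable $X\subseteq G$ is {\em generic} if finitely many left translates of it cover $G$. A global type is generic if all its members are. $G$ is {\em definably amenable} if it has a left invariant global Keisler measure. $G$ has $fsg$ if there are a global type $p$ of $G$ and a small model $M_0$ such that all left translates of $p$ are finitely satisfiable in $M_0$. The following is in 4.2 and 4.3 of \cite{HPP}, and does not use $NIP$.

\begin{Fact}\label{fsgfact}
Suppose $G$ has $fsg$, witnessed over $M_0$.
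\newline
(i) A definable $X\subseteq G$ is generic iff finitely many right translates of $X$ cover $G$, iff every left translate of $X$ meets $G(M_0)$.
\newline
(ii) The nongeneric definable sets form an ideal.
\newline
(iii) There are boundedly many global generic types. The smallest type-definable subgroup of bounded index, $G^{00}$, exists and fixes each of them.
\end{Fact}

For $G$ with $fsg$ we use the following notation. $K=G/G^{00}$ is a compact group in the logic topology, and $h$ is its normalized Haar measure. ``Almost all'' and ``null'' refer to $h$ and its powers. $S$ is the compact space of global generic types, and $\pi:S\to K$ is the natural continuous map. By (iii), each $k\in K$ acts on $S$ by a homeomorphism, and $\pi(kp)=k\pi(p)$. Hence $\pi$ is onto. The action need not be continuous, or measurable, in $k$.

For definable $X\subseteq G$ put $[X]=\{p\in S:X\in p\}$. These are the clopen subsets of $S$, and by (ii), $[X]\neq\emptyset$ iff $X$ is generic. Define closed subsets of $K$ by
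\[
P(X)=\pi([X]),\qquad \partial X=P(X)\cap P(X^{c}).
\]

\begin{Definition}[\cite{HPS}, section 5]
An $fsg$ group $G$ satisfies {\em generic compact domination} if $h(\partial X)=0$ for every definable $X\subseteq G$.
\end{Definition}

As in \cite{Simon}, this can be checked in countable reducts.

\begin{Lemma}\label{reduct}
Let $G$ have $fsg$, and let $G$ and $X$ be definable in a countable $L_0\subseteq L$. Then $G$ has $fsg$ in the $L_0$-reduct. If $K_0,h_0,\partial_0X$ are computed there, then $K_0$ is metrizable and $h(\partial X)\leq h_0(\partial_0X)$.
\end{Lemma}
\begin{proof}
A witness for $fsg$ restricts to a witness in the reduct. The subgroup $G^{00}$ of the reduct is automorphism invariant, so it is type-definable over $\emptyset$ by countably many formulas. Thus $K_0$ is metrizable. The canonical continuous surjection $\rho:K\to K_0$ takes $h$ to $h_0$. Generic types restrict to generic types, so $\partial X\subseteq\rho^{-1}(\partial_0X)$.
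\end{proof}

We will also use a standard fact of analysis. For Borel sets $C,D$ in a compact group, $h(C\cap kD)$ and $h(C\cap Dk)$ are continuous functions of $k$. This follows from continuity of translation in $L^1$.

\section{Random translates of generic sets}

In this section $G$ has $fsg$ and $L$ is countable, so that $K$ is metrizable. No other assumption is made on $T$.

Fix $p_0\in S$ with $\pi(p_0)=1$. For clopen $U\subseteq S$ let
\[
A_U=\{a\in K: ap_0\in U\}\subseteq\pi(U).
\]
These are the sets whose measurability we do not know. The next lemma contains all the model theory needed in the section.

\begin{Lemma}\label{basic}
Let $U,U_1,\ldots,U_m$ be clopen subsets of $S$.
\newline
(i) The set of $(k_1,\ldots,k_m)\in K^m$ with $\bigcap_i k_iU_i\neq\emptyset$ is open.
\newline
(ii) If an open set $O\subseteq K$ meets $\pi(U)$, then $A_U\cap O$ is not contained in a null set. In particular $A_U$ is dense in $\pi(U)$.
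\end{Lemma}
\begin{proof}
(i) Write $U_i=[X_i]$. The set of $\bar g\in G^m$ such that $\bigcap_i g_iX_i$ is not generic is type-definable, by the formulas saying, for each $r$, that no $r$ translates of it cover $G$. By Fact \ref{fsgfact}(iii) it is a union of cosets of $(G^{00})^m$. Its image in $K^m$ is therefore closed, and is the complement of the set in question.

(ii) The nonempty open set $U\cap\pi^{-1}(O)$ contains a nonempty clopen set $C$. By genericity, $S=k_1C\cup\cdots\cup k_rC$ for some $k_1,\ldots,k_r\in K$. For each $a\in K$ there is then an $i$ with $k_i^{-1}ap_0\in C$, whence $k_i^{-1}a\in A_U\cap O$. So finitely many translates of $A_U\cap O$ cover $K$.
\end{proof}

The next lemma passes from the sets $A_U,A_V$ to their closures, one at a time.

\begin{Lemma}\label{two}
Let $U,V\subseteq S$ be clopen. For almost all $k\in K$, if $h(\pi(U)\cap k\pi(V))>0$ then $U\cap kV\neq\emptyset$.
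\end{Lemma}
\begin{proof}
Let $Z=\{k:U\cap kV=\emptyset\}$, which is closed by Lemma \ref{basic}(i). If $a\in A_U$ and $b\in A_V$, then $ap_0\in U\cap ab^{-1}V$, so $ab^{-1}\notin Z$. Thus $A_U\cap Zb=\emptyset$ for every $b\in A_V$.

By Lemma \ref{basic}(ii), choose a countable $B\subseteq A_V$ which is dense in $\pi(V)$. Put
\[
C=K\setminus\bigcup_{b\in B}Zb.
\]
This is a Borel set containing $A_U$. The continuous function $b\mapsto h(C\cap Zb)$ vanishes on $B$, hence on $\pi(V)$. Consider also the continuous function
\[
u(a)=h(\pi(V)\cap Z^{-1}a)=h(\{b\in\pi(V):ab^{-1}\in Z\}).
\]
By Fubini's theorem,
\[
\int_C u(a)\,da=\int_{\pi(V)}h(C\cap Zb)\,db=0.
\]
So the open set $O=\{a:u(a)>0\}$ meets $C$ in a null set, and this null set contains $A_U\cap O$. By Lemma \ref{basic}(ii), $O$ is disjoint from $\pi(U)$. Using Fubini's theorem again, with the substitution $k=ab^{-1}$, we get
\[
\int_Z h(\pi(U)\cap k\pi(V))\,dk=\int_{\pi(U)}u(a)\,da=0.
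\]
Hence $h(\pi(U)\cap k\pi(V))=0$ for almost all $k\in Z$, as required.
\end{proof}

\begin{Theorem}\label{indep}
Let $U_1,\ldots,U_m$ be clopen subsets of $S$. For almost all $(k_1,\ldots,k_m)\in K^m$,
\[
\pi\Big(\bigcap_{i=1}^m k_iU_i\Big)=\bigcap_{i=1}^m k_i\pi(U_i)\quad\text{up to a null set.}
\]
\end{Theorem}
\begin{proof}
The left side is always contained in the right side.

By compactness of $S$ and second countability of $K$, there are open sets $O_j\subseteq K$ and clopen sets $C_j\subseteq S$, for $j<\omega$, with the following two properties. First, $\pi^{-1}(O_j)\subseteq C_j$. Second, for every $l\in K$ and neighbourhood $O$ of $l$, there is $j$ with $l\in O_j$ and $\pi(C_j)\subseteq O$. For any clopen $W$ the set $\pi(W)$ is closed, so
\begin{equation}\label{test}
l\in\pi(W)\iff W\cap C_j\neq\emptyset\ \text{ for all $j$ such that } l\in O_j.
\end{equation}

\vspace{2mm}
\noindent
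{\em Claim.} If $U,V$ are clopen, then for almost all $k$ the set $\pi(U\cap kV)$ contains almost every point of $D=\pi(U)\cap k\pi(V)$.
\newline
{\em Proof of Claim.} Take $k$ satisfying the conclusion of Lemma \ref{two} for each of the countably many pairs $(U\cap C_j,V)$. For almost every $l\in D$, every $O_j$ containing $l$ meets $D$ in positive measure. Fix such $l$ and $j$. Since
\[
D\cap O_j\subseteq \pi(U\cap C_j)\cap k\pi(V),
\]
we obtain $U\cap C_j\cap kV\neq\emptyset$. By (\ref{test}), $l\in\pi(U\cap kV)$. This proves the claim.

\vspace{2mm}
By (\ref{test}) and Lemma \ref{basic}(i), the set of $(\bar k,l)$ with $l\in\pi(\bigcap_i k_iU_i)$ is Borel. So the measures of both sides in the theorem are Borel functions of $\bar k$, and we may use Fubini's theorem and induction on $m$. The case $m=1$ is clear. For the inductive step, fix $k_1,\ldots,k_{m-1}$ for which the statement holds. Then apply the claim to the clopen sets $U=\bigcap_{i<m}k_iU_i$ and $V=U_m$.
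\end{proof}

For a finite family $\mathcal A$ of clopen subsets of $S$, put $E(\mathcal A)=\bigcap_{U\in\mathcal A}\pi(U)$. For example, $E(\{[X],[X^c]\})=\partial X$. Applying Theorem \ref{indep} to finitely many tuples of clopen sets gives the following.

\begin{Corollary}\label{choices}
For almost all $\bar k\in K^m$, almost every $l\in K$ has this property. Let $I_l=\{i:l\in k_iE(\mathcal A)\}$. Then for every choice of $U_i\in\mathcal A$, for $i\in I_l$, there is $p\in\pi^{-1}(l)$ lying in $\bigcap_{i\in I_l}k_iU_i$.
\end{Corollary}

We can now express $h(\partial X)$ combinatorially. For $p\in S$, call $\{i\leq m:p\in k_i[X]\}$ the {\em pattern} of $p$ on $\bar k=(k_1,\ldots,k_m)$. Let $N_X(\bar k)$ be the number of patterns. Equivalently, it is the number of generic atoms in the Boolean algebra generated by $g_1X,\ldots,g_mX$, where $g_i\in G$ lifts $k_i$.

\begin{Theorem}\label{entropy}
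Let $X\subseteq G$ be definable.
\newline
(i) For almost all $\bar k\in K^m$ there are disjoint $I,J\subseteq\{1,\ldots,m\}$, with $|I|\geq m\,h(\partial X)$, such that $J\cup I'$ is a pattern for every $I'\subseteq I$.
\newline
(ii) For almost every sequence $(k_1,k_2,\ldots)$ in $K$,
\[
\lim_{m\to\infty}\frac1m\log_2N_X(k_1,\ldots,k_m)=h(\partial X).
\]
\end{Theorem}
\begin{proof}
(i) Apply Corollary \ref{choices} to $\mathcal A=\{[X],[X^c]\}$. The integral of $|I_l|$ over $l\in K$ is $m\,h(\partial X)$. So we can choose $l$ which has the property in the corollary and satisfies $|I_l|\geq m\,h(\partial X)$. Put $I=I_l$. For $i\notin I$, the fibre $\pi^{-1}(l)$ is either contained in $k_i[X]$ or disjoint from it. Let $J$ consist of those $i\notin I$ for which it is contained in $k_i[X]$.

(ii) The lower bound follows from (i). For the upper bound fix $\epsilon>0$. Choose a closed neighbourhood $W$ of $1$ so small that
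\[
D=P(X)W^{-1}\cap P(X^c)W^{-1}
\]
has measure less than $h(\partial X)+\epsilon$. Cover $K$ by $c_1W,\ldots,c_rW$. If $k_i^{-1}c_j\notin D$, then $\pi^{-1}(c_jW)$ is either contained in $k_i[X]$ or disjoint from it. By the strong law of large numbers, almost surely, for all large $m$ and all $j\leq r$, at most $(h(\partial X)+\epsilon)m$ indices $i\leq m$ have $k_i^{-1}c_j\in D$. For such $m$,
\[
N_X(k_1,\ldots,k_m)\leq r\,2^{(h(\partial X)+\epsilon)m}.\qedhere
\]
\end{proof}

The independence theorem also restricts paradoxical decompositions. By the Hahn--Banach theorem, $G$ fails to be definably amenable exactly when there are definable sets $X_i$ and elements $g_i$ such that
\begin{equation}\label{paradox}
\sum_{i=1}^m\one_{g_iX_i}\ \geq\ 1+\sum_{i=1}^m\one_{X_i}\quad\text{everywhere on }G.
\end{equation}

\begin{Corollary}\label{null}
For any definable $X_1,\ldots,X_m$, the tuples $\bar g\in G^m$ satisfying (\ref{paradox}) have null image in $K^m$.
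\end{Corollary}
\begin{proof}
Let $f_i$ be the indicator function of $K\setminus P(X_i^c)$. Suppose that $\bar g$ satisfies (\ref{paradox}), and that its image $\bar k$ satisfies Theorem \ref{indep} for every subfamily of $[X_1^c],\ldots,[X_m^c]$. For almost every $l$ there is then $p\in\pi^{-1}(l)$ which lies in $k_i[X_i^c]$ whenever $f_i(k_i^{-1}l)=0$. Also $p\in[X_i]$ whenever $f_i(l)=1$. Evaluating (\ref{paradox}) at $p$ gives
\[
\sum_i f_i(k_i^{-1}l)\geq1+\sum_i f_i(l).
\]
Integrating over $l$ gives $0\geq1$.
\end{proof}

\section{The $fsg$ property in $n$-dependent theories}

The language is now arbitrary. Recall Shelah's notion of $n$-dependence (\cite{Shelah}; see also \cite{CPT}). A formula $\phi(x;y_1,\ldots,y_n)$ has $IP_n$ if for every $m$ there are $a^t_j$, for $t\leq n$ and $j\leq m$, such that every subset of $\{1,\ldots,m\}^n$ has the form
\[
\{(j_1,\ldots,j_n):\ \models\phi(b;a^1_{j_1},\ldots,a^n_{j_n})\}
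\]
for some $b$. The theory is {\em $n$-dependent} if no formula has $IP_n$. These classes of theories increase strictly with $n$.

Theorem \ref{indep} applies to all clopen sets, including those built from earlier translates. So it can be iterated, and each iteration raises the arity by one.

\begin{Proposition}\label{ipn}
Let $G$ have $fsg$, and let $X\subseteq G$ be definable with $h(\partial X)>0$. Then for every $n\geq1$ the formula
\[
x\in y_1y_2\cdots y_nX
\]
has $IP_n$.
\end{Proposition}
\begin{proof}
By Lemma \ref{reduct} we may assume that $L$ is countable. For a finite tuple $\bar a=(a_s)_{s\in R}$ from $K$, let $\mathcal A(\bar a)$ be the family of all sets $\bigcap_{s\in R}a_s[Y_s]$, where each $Y_s$ is $X$ or $X^c$. Call $\bar a$ {\em wide} if $h(E(\mathcal A(\bar a)))>0$. If $\bar a$ is wide then all these intersections are nonempty. By hypothesis the one-element tuple $(1)$ is wide.

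\vspace{2mm}
\noindent
{\em Claim.} If $\bar a$ is wide and $m\geq1$, there are $k_1,\ldots,k_m\in K$ such that the tuple $\bar b=(k_ja_s)_{j\leq m,\,s\in R}$ is wide.
\newline
{\em Proof of Claim.} Put $E=E(\mathcal A(\bar a))$. The members of $\mathcal A(\bar b)$ are the sets $\bigcap_{j\leq m}k_jU_j$ with $U_j\in\mathcal A(\bar a)$. By Corollary \ref{choices}, for almost all $\bar k$, the set $E(\mathcal A(\bar b))$ contains almost every point of $\bigcap_jk_jE$. On the other hand
\[
\int_{K^m}h\Big(\bigcap_{j\leq m}k_jE\Big)\,d\bar k=h(E)^m>0.
\]
So a set of $\bar k$ of positive measure will do, proving the claim.

\vspace{2mm}
Apply the claim $n$ times, starting from $(1)$. We obtain $k^t_j\in K$, for $t\leq n$ and $j\leq m$, such that the tuple of all $m^n$ products $k^1_{j_1}\cdots k^n_{j_n}$ is wide. Lift $k^t_j$ to $a^t_j\in G$. For any $\Sigma\subseteq\{1,\ldots,m\}^n$, the definable set
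\[
\bigcap_{\bar j\in\Sigma}a^1_{j_1}\cdots a^n_{j_n}X\ \cap\ \bigcap_{\bar j\notin\Sigma}a^1_{j_1}\cdots a^n_{j_n}X^c
\]
is generic, and so is nonempty. Any element of it is the required $b$.
\end{proof}

Domination supplies the measure. The uniqueness argument below is the one used in Proposition 5.7 of \cite{HPS}.

\begin{Lemma}\label{measure}
Suppose that $G$ has $fsg$ and satisfies generic compact domination. Then $\mu(X)=h(P(X))$ is a left and right invariant Keisler measure on $G$, and $\mu(X)>0$ iff $X$ is generic. It is the only Keisler measure which vanishes on nongeneric sets and induces Haar measure on $K$.
\end{Lemma}
\begin{proof}
We have $P(X\cup Y)=P(X)\cup P(Y)$. If $X$ and $Y$ are disjoint, then $P(X)\cap P(Y)\subseteq\partial X$ is null. So $\mu$ is finitely additive, and $\mu(G)=1$.

Left and right translations preserve $S$, by Fact \ref{fsgfact}(i), and induce the corresponding translations of $K$. So $\mu$ is invariant on both sides. Generic sets therefore have positive measure, while $P(X)$ is empty for nongeneric $X$. By invariance, $\mu$ induces Haar measure on $K$.

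A Keisler measure $\lambda$ vanishing on nongeneric sets is a regular Borel measure on $S$. We have
\[
\pi^{-1}(P(X)\setminus\partial X)\subseteq[X]\subseteq\pi^{-1}(P(X)).
\]
If $\lambda$ induces $h$, both outer sets have $\lambda$-measure $h(P(X))$. So $\lambda=\mu$.
\end{proof}

\begin{Theorem}\label{main}
Suppose $T$ is $n$-dependent for some $n$, and $G$ has $fsg$. Then $G$ satisfies generic compact domination and is definably amenable. It has a unique left invariant Keisler measure vanishing on nongeneric sets. This measure is also right invariant, and is finitely satisfiable in a small model.
\end{Theorem}
\begin{proof}
Domination follows from Proposition \ref{ipn}. The other statements follow from Lemma \ref{measure} and Fact \ref{fsgfact}(i), since any left invariant measure induces Haar measure on $K$.
\end{proof}

\begin{Remark}
The hypothesis on $T$ can be localized. It is enough that for each definable $X\subseteq G$ there is an $n$, which may depend on $X$, such that $x\in y_1\cdots y_nX$ does not have $IP_n$.
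\end{Remark}

\section{Groups with a generically stable measure}

Here $T$ is arbitrary. We recall Definition 2.7 of \cite{HPS}. A global Borel definable measure $\mu$ is $fim$ if, for every formula $\phi(x,y)$ and $\epsilon>0$, there are formulas $\theta_m(x_1,\ldots,x_m)$ with parameters such that $\mu^{(m)}(\theta_m)\to1$ and, for all large $m$,
\begin{equation}\label{approx}
\Big|\frac1m|\{i:\ \models\phi(a_i,b)\}|-\mu(\phi(x,b))\Big|\leq\epsilon
\quad\text{for all $\bar a\models\theta_m$ and all $b$.}
\end{equation}
By \cite{CGH} this is equivalent to the other proposed definitions of generic stability for measures. About the Morley power $\mu^{(m)}$ we need only that it is a Keisler measure giving $X_1\times\cdots\times X_m$ the value $\prod_i\mu(X_i)$.

\begin{Theorem}\label{fim}
Suppose $G$ has a left invariant $fim$ measure $\mu$. Then $G$ has $fsg$ and satisfies generic compact domination, and $\mu(X)=h(P(X))$ for every definable $X\subseteq G$.
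\end{Theorem}
\begin{proof}
Let $M_0$ be a small model containing a tuple as in (\ref{approx}) for each $\phi\in L$ and each rational $\epsilon>0$. Every definable set of positive measure meets $M_0$. So any type in the support of $\mu$ witnesses $fsg$. By Fact \ref{fsgfact}(i), sets of positive measure are generic. In view of Lemma \ref{measure}, it remains only to prove domination.

Fix a definable $X\subseteq G$ and $\epsilon>0$. The formula $\phi(x,y)$ saying $y\in xX$ satisfies
\[
\mu(\phi(x,b))=\mu(bX^{-1})=\mu(X^{-1})\qquad(b\in G).
\]
So there are $m$ and a definable $\Theta\subseteq G^m$, with $\mu^{(m)}(\Theta)>0$, such that
\begin{equation}\label{count}
\Big|\frac1m|\{i:b\in a_iX\}|-\mu(X^{-1})\Big|\leq\epsilon
\quad\text{for all $\bar a\in\Theta$ and $b\in G$.}
\end{equation}
Choose a countable $L_0\subseteq L$ in which $G$, $X$ and $\Theta$ are definable, and use the notation of Lemma \ref{reduct}.

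By left invariance, $\mu$ induces $h_0$ on $K_0$. The preimage in $G$ of a closed subset of $K_0$ is a directed intersection of definable sets. So, by regularity, the measure induced by $\mu^{(m)}$ on $K_0^m$ agrees with $h_0^m$ on products of closed sets. It therefore equals $h_0^m$. It follows that the image of $\Theta$ in $K_0^m$, which is closed, has positive Haar measure.

We can thus choose $\bar a\in\Theta$ whose image satisfies Theorem \ref{entropy}(i) in the reduct. Let $I,J$ be as given there. Both $J$ and $J\cup I$ are patterns, so there are $b,b'\in G$ with
\[
\{i:b\in a_iX\}=J,\qquad\{i:b'\in a_iX\}=J\cup I.
\]
By (\ref{count}), $|I|\leq2\epsilon m$. Hence
\[
h(\partial X)\leq h_0(\partial_0X)\leq |I|/m\leq2\epsilon.
\]
As $\epsilon$ was arbitrary, $h(\partial X)=0$.
\end{proof}

\section{Bounded orbits in supersimple theories}

We now drop $fsg$ and assume that $T$ is supersimple. Chernikov's counterexample to Petrykowski's conjecture \cite{Chernikov} uses the finite quotients of a free group to produce a subgroup of bounded index which fixes a type. We show that in a supersimple theory every abstract quotient of bounded size is amenable, so that no counterexample can exist.

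The following results are in sections 5.1, 5.4 and 5.5 of \cite{Wagner}. Part (iii) is Wagner's indecomposability theorem, 5.4.5 there, in its conjugation invariant form. Parts (ii) and (iii) are also restated in section 4 of \cite{PW}.

\begin{Fact}\label{wagner}
Let $\SU(G)=\omega^\alpha\cdot n+\gamma$, where $1\leq n<\omega$ and $\gamma<\omega^\alpha$.
\newline
(i) For a definable subgroup $H$,
\[
\SU(H)+\SU(G/H)\leq\SU(G)\leq\SU(H)\oplus\SU(G/H).
\]
A type-definable subgroup has the same rank as $G$ iff it has bounded index.
\newline
(ii) $G$ has a type-definable normal subgroup of rank $\omega^\alpha\cdot n$.
\newline
(iii) If $X\subseteq G$ is nonempty, definable and invariant under conjugation, there are $m$ and a type-definable normal subgroup $H\subseteq(X\cup X^{-1})^m$ with $\SU(XH)<\SU(H)+\omega^\alpha$.
\newline
(iv) Every type-definable subgroup of $G$ is an intersection of definable subgroups.
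\end{Fact}

\begin{Lemma}\label{envelope}
Let $H_0$ be a type-definable normal subgroup of $G$, contained in a definable set $Y$. Then there is a definable normal subgroup $H$ with $H_0\leq H\subseteq Y$ and $\SU(H)=\SU(H_0)$.
\end{Lemma}
\begin{proof}
By Fact \ref{wagner}(iv), $H_0$ is the intersection of a small family of definable subgroups. Replace each by the intersection of its conjugates, which is definable and still contains $H_0$. Close the family under finite intersections. By compactness some member lies in $Y$, and we choose such an $H$ of least rank. For every member $H'$, the group $H\cap H'$ has the same rank as $H$, so has finite index in it. Hence $H_0$ has bounded index in $H$, and the ranks agree.
\end{proof}

\begin{Theorem}\label{quotient}
Let $G$ be definable in a supersimple theory. If $N$ is a normal subgroup of $G$ of bounded index, not necessarily type-definable, then $G/N$ is amenable as a discrete group.
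\end{Theorem}
\begin{proof}
We use induction on $\SU(G)$, for all definable groups at once, naming parameters as needed. Groups of rank $0$ are finite. Otherwise write $\SU(G)=\omega^\alpha\cdot n+\gamma$ as in Fact \ref{wagner}.

\vspace{2mm}
\noindent
{\em Case 1: $\gamma>0$.} By Fact \ref{wagner}(ii) and Lemma \ref{envelope}, there is a definable normal $H$ of rank $\omega^\alpha\cdot n<\SU(G)$. By Fact \ref{wagner}(i), $\SU(G/H)\leq\gamma<\SU(G)$. By induction, $H/(H\cap N)$ and $G/HN$ are amenable. So is $G/N$, which is an extension of these two groups.

\vspace{2mm}
\noindent
{\em Case 2: $\gamma=0$, and some $a\in N$ has infinite conjugacy class $X$.} The centralizer $C$ of $a$ has infinite index, so $\SU(C)<\omega^\alpha\cdot n$. If $\SU(G/C)<\omega^\alpha$, then $\SU(C)\oplus\SU(G/C)<\omega^\alpha\cdot n$, contrary to Fact \ref{wagner}(i). Thus
\[
\SU(X)=\SU(G/C)\geq\omega^\alpha.
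\]
Let $H_0\subseteq(X\cup X^{-1})^m$ be given by Fact \ref{wagner}(iii). Then $\SU(H_0)\geq\omega^\alpha$, since otherwise $\SU(XH_0)<\omega^\alpha$. By Lemma \ref{envelope} there is a definable normal subgroup $H\subseteq(X\cup X^{-1})^m$ of rank at least $\omega^\alpha$. As $N$ is normal and contains $a$, it contains $H$. Fact \ref{wagner}(i) gives
\[
\SU(G/H)\leq\omega^\alpha\cdot(n-1)<\SU(G).
\]
Now apply the inductive hypothesis to $G/H$ and its subgroup $N/H$.

\vspace{2mm}
\noindent
{\em Case 3: every element of $N$ has finite conjugacy class in $G$.} Let $F_j$ be the definable set of elements with at most $j$ conjugates. Then $F=\bigcup_jF_j$ is a subgroup containing $N$. So $G$ is covered by a bounded number of translates of the sets $F_j$. By saturation finitely many suffice, and $F$ has finite index in $G$. In a finitely generated subgroup of $F$ the centre has finite index, being the intersection of the centralizers of the generators. Therefore $F$ is amenable, and so are $G$ and $G/N$.
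\end{proof}

\begin{Corollary}\label{petry}
Let $G$ be definable in a supersimple theory. If some global type of $G$ has bounded orbit under left translation, then $G$ is definably amenable. In particular this holds if $G$ has $fsg$.
\end{Corollary}
\begin{proof}
Let $N$ be the kernel of the action of $G$ on the orbit. Since $\kappa$ is a strong limit, $N$ has bounded index. It also acts trivially on the closure $Y$ of the orbit in the space of global types. By Theorem \ref{quotient}, the amenable group $G/N$ preserves a regular Borel probability measure on the compact space $Y$. This is a left invariant Keisler measure on $G$. The last statement follows from Fact \ref{fsgfact}(iii).
\end{proof}

By \cite{Chernikov}, ``supersimple'' cannot be weakened to ``simple'' in the first statement of the corollary.

\begin{Remark}\label{left}
Suppose that an $fsg$ group $G$ is not definably amenable. Its theory is not supersimple, by Corollary \ref{petry}. By Lemma \ref{measure} and Proposition \ref{ipn}, there is a single definable $X\subseteq G$ such that $x\in y_1\cdots y_nX$ has $IP_n$ for every $n$. The group $G/G^{00}$ is not amenable as a discrete group, since otherwise it would preserve a measure on $S$. Finally, in a countable language, the translations in any paradoxical inequality (\ref{paradox}) lie in the null set of Corollary \ref{null}. We do not know whether such a group exists.
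\end{Remark}

\begin{thebibliography}{99}

\bibitem{Chernikov} A. Chernikov, A counterexample to Petrykowski's conjecture, arXiv:2609.05711.

\bibitem{CGK} A. Chernikov, K. Gannon and K. Krupi\'nski, Definable convolution and idempotent Keisler measures III. Generic stability, generic transitivity, and revised Newelski's conjecture, arXiv:2406.00912.

\bibitem{CHK} A. Chernikov, E. Hrushovski, A. Kruckman, K. Krupi\'nski, S. Moconja, A. Pillay and N. Ramsey, Invariant measures in simple and in small theories, J. Math. Logic 23 (2023).

\bibitem{CPT} A. Chernikov, D. Palac\'in and K. Takeuchi, On $n$-dependence, Notre Dame J. Formal Logic 60 (2019), 195--214.

\bibitem{CS} A. Chernikov and P. Simon, Definably amenable NIP groups, Journal AMS 31 (2018), 609--641.

\bibitem{CGH} G. Conant, K. Gannon and J. E. Hanson, Generically stable Keisler measures, arXiv:2608.24605.

\bibitem{FGJO} G. Fuhrmann, E. Glasner, T. J\"ager and C. Oertel, Irregular model sets and tame dynamics, Trans. AMS 374 (2021), 3703--3734.

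\bibitem{HPP} E. Hrushovski, Y. Peterzil and A. Pillay, Groups, measures, and the NIP, Journal AMS 21 (2008), 563--596.

\bibitem{HP} E. Hrushovski and A. Pillay, On NIP and invariant measures, J. Eur. Math. Soc. 13 (2011), 1005--1061.

\bibitem{HPS} E. Hrushovski, A. Pillay and P. Simon, Generically stable and smooth measures in NIP theories, Trans. AMS 365 (2013), 2341--2366. Numbering follows the preprint of February 2010.

\bibitem{Newelski} L. Newelski, Bounded orbits and measures on a group, Israel J. Math. 187 (2012), 209--229.

\bibitem{PW} D. Palac\'in and F. O. Wagner, A Fitting theorem for simple theories, arXiv:1410.2583.

\bibitem{Shelah} S. Shelah, Strongly dependent theories, Israel J. Math. 204 (2014), 1--83.

\bibitem{Simon} P. Simon, VC-sets and generic compact domination, Israel J. Math. 218 (2017), 27--41.

\bibitem{Tal1} M. Talagrand, Closed convex hull of set of measurable functions, Riemann-measurable functions and measurability of translations, Ann. Inst. Fourier 32 (1982), 39--69.

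\bibitem{Tal2} M. Talagrand, {\em Pettis integral and measure theory}, Memoirs AMS 307, 1984.

\bibitem{Wagner} F. O. Wagner, {\em Simple theories}, Kluwer, 2000.

\end{thebibliography}
\end{document}
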